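\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Reg}{Reg}

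\keywords{Kaneko-Tsumura multiple zeta function, multiple zeta values, spanning forests}
\subjclass[2010]{11M32}

\title[Explicit formula for zeta values of Kaneko-Tsumura type]
{An explicit formula for the values of multiple zeta functions of Kaneko-Tsumura type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto showed that the values $\eta(\bk;\bl)$ of the $2r$-variable
Kaneko-Tsumura function at positive integers are rational linear combinations of
multiple zeta values. He evaluated their sums for given weights and depth, and left open
the problem of finding a formula for the individual values.
We give such a formula for all indices, as a signed sum of multiple zeta-star values
over sequences of spanning forests of a graph.
It has integer coefficients and bounds the depth by $\min(\abs{\bk},\abs{\bl})+r-1$.
Under the period conjecture, this bound is attained for every $r$.
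We also prove that the values of $\eta$ at all integer points span exactly
the space of multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ya}, S.~Yamamoto studied the function of
$\bs'=(s'_1,\ldots,s'_r)$ and $\bs=(s_1,\ldots,s_r)$ which is given,
when all real parts are positive, by
\begin{equation}\label{eq:eta}
\eta(\bs';\bs)=\prod_{j=1}^r\frac{1}{\Gamma(s'_j)\Gamma(s_j)}
\idotsint_0^\infty\prod_{j=1}^r
\frac{u_j^{s'_j-1}t_j^{s_j-1}\,du_j\,dt_j}{e^{u_j+\cdots+u_r}+e^{t_j+\cdots+t_r}-1}.
\end{equation}
He proved that it extends to an entire function on $\C^{2r}$, symmetric in $\bs'$ and $\bs$.
For non-positive integers $s'_j$, it goes back to M.~Kaneko and H.~Tsumura \cite[\S5]{KT}.

Let $\bk$ and $\bl$ be $r$-tuples of positive integers with sums $k$ and $l$.
Two theorems of \cite{Ya} connect $\eta(\bk;\bl)$ with the multiple zeta values,
or equivalently with the multiple zeta-star values:
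\[\zeta(\bm)\coloneqq\sum_{0<n_1<\cdots<n_d}\frac{1}{n_1^{m_1}\cdots n_d^{m_d}},\qquad
\zeta^\star(\bm)\coloneqq\sum_{0<n_1\le\cdots\le n_d}\frac{1}{n_1^{m_1}\cdots n_d^{m_d}}.\]
The first \cite[Theorem 4.1]{Ya} says that $\eta(\bk;\bl)$ is a $\Q$-linear combination
of such numbers. Its proof, due to E.~Panzer, uses a theorem of F.~Brown \cite{Br1}.
The second \cite[Theorem 4.4]{Ya} evaluates the sum of all $\eta(\bk;\bl)$ with given
$k$, $l$ and $r$. This sum has a single term only if $r=1$ or $k=l=r$.
K.~Ito and N.~Sato later showed that the multiple zeta values of weight $k+l$ suffice
in the first theorem (see \cite[Remark 4.2]{Ito} and the account in \cite[\S2]{Ni}).
The problem of finding an explicit formula for general $\bk$ and $\bl$ is recorded as open in
\cite[Remark 4.2]{Ya}, and we know of no later solution.

\bigskip

Our main result solves this problem. We attach to $(\bk,\bl)$ a graph on $k+l+2$ vertices
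and a finite set $\mathcal{R}(\bk,\bl)$ of sequences of its spanning forests,
in which consecutive forests differ by one edge.
A sign $\sgn(C)$ and an index $\bm(C)$ of weight $k+l$ are read off directly from each sequence $C$,
and we prove that
\begin{equation}\label{eq:main}
\eta(\bk;\bl)=\sum_{C\in\mathcal{R}(\bk,\bl)}\sgn(C)\,\zeta^\star\bigl(\bm(C)\bigr)
\end{equation}
(Theorem \ref{thm:main}). For instance, after cancellation this gives
\[\eta(2,1;1,1)=2\zeta^\star(1,2,2)-\zeta^\star(1,4)-\zeta^\star(3,2).\]
For fixed $r$, the formulas for all $\bk$ and $\bl$ are encoded in two explicit finite matrices
(Corollary \ref{cor:matrix}).

It follows that $\eta(\bk;\bl)$ is a combination \emph{with integer coefficients} of
multiple zeta values of weight $k+l$ and of depth at most
\begin{equation}\label{eq:depth}
\min(k,l)+r-1.
\end{equation}
If the period conjecture for multiple zeta values holds, then for every $r$ there are
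indices for which no smaller depth will do.

We also extend the first theorem of \cite{Ya} to integer arguments of arbitrary sign.
In this range the inclusion becomes an equality: the values of $\eta$ at integer points span
exactly the space of multiple zeta values, compatibly with the weight filtration
(Theorem \ref{thm:span}). Whether the positive integer points alone span this space
is not settled here; see Remark \ref{rem:open}.

\bigskip

The proof of \eqref{eq:main} follows K.~Aomoto's method of differentiating the integral of a
logarithmic form over a simplex \cite{Ao1}. For generic simplices, the resulting sum over
pairs of permutations is written out in \cite[Appendix B]{AY}.
Forests index the differential equations of Selberg-type integrals in \cite{Ao2},
and T.~Terasoma \cite{Te} used such equations to show that the Taylor coefficients of these integrals
are combinations of multiple zeta values.
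What is specific to $\eta$ is a choice of coordinates in which the integrand has no pole on
the closed domain. This lets us determine all the constants of integration.

The forests and their sequences are defined in \S2, and the formula is proved in \S3.
The depth bound and the values at all integer points are treated in \S4.
In Appendix A, we evaluate $\eta(1,\ldots,1;1,\ldots,1,l)$ by means of ballot numbers
and deduce the conditional sharpness of \eqref{eq:depth}.

\section{Definition of the exchange sequences}

By an \emph{index} we mean a tuple $\bm=(m_1,\ldots,m_d)$ of positive integers.
Its \emph{weight} is $\abs{\bm}=m_1+\cdots+m_d$, its \emph{depth} is $d(\bm)=d$,
and it is \emph{admissible} if $m_d\ge2$. We write $\{a\}^n$ for $n$ repetitions of $a$.

Fix indices $\bk=(k_1,\ldots,k_r)$ and $\bl=(l_1,\ldots,l_r)$ with $r\ge1$, and put
$k=\abs{\bk}$, $l=\abs{\bl}$, $w=k+l$. Consider the graph on the vertex set
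\[V\coloneqq\{-l,\ldots,-1,0,1,\ldots,k+1\}\]
with the following three kinds of edges:
\begin{itemize}
\item the $w$ \emph{rails} $\{i,i+1\}$ with $i\ne0$; those with $i<0$ are the \emph{left rails};
\item the $w$ \emph{spokes} $\{i,1\}$ with $i<0$ and $\{0,j\}$ with $j>1$;
\item the $r$ \emph{rungs} $\gamma_\nu=\{i_\nu,j_\nu\}$ for $\nu=1,\ldots,r$, where
\[i_\nu\coloneqq-(l_\nu+\cdots+l_r),\qquad j_\nu\coloneqq1+k_\nu+\cdots+k_r.\]
\end{itemize}
Spokes and rungs are together called \emph{chords}.
Each chord joins a vertex $\le0$ to a vertex $\ge1$.
The two spokes which meet $\gamma_\nu$ are denoted by
$\alpha_\nu=\{0,j_\nu\}$ and $\beta_\nu=\{i_\nu,1\}$.

\begin{defn}
\begin{enumerate}
\item A \emph{forest} is a set $T$ of edges without cycles such that the graph $(V,T)$ has exactly two
components, one containing $0$ and the other containing $1$. It has $w$ edges.
The set of all rails is a forest, denoted by $T_*$.
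\item Let $\rho(T)\in\{0,1\}$ be the one of these two vertices which lies in the component of $-l$.
The \emph{trunk} of $T$ is the path in $T$ from $-l$ to $\rho(T)$.
For an edge $e$ of the trunk, we put $\eps_T(e)=1$ if the trunk runs from the smaller end of $e$
to the larger one, and $\eps_T(e)=-1$ otherwise.
\item An \emph{exchange} $T\xrightarrow{e,g}T'$ between forests consists of
a chord $e$ on the trunk of $T$ and a rail or spoke $g$ such that
$T'=(T\setminus\{e\})\cup\{g\}$. The case $g=e$ is allowed.
\end{enumerate}
\end{defn}

We omit the braces in $T\setminus\{e\}$ and similar expressions.
A \emph{cut forest} is a set of edges without cycles having exactly three components,
which contain $-l$, $0$ and $1$ respectively.

\begin{lem}\label{lem:forest}
\begin{enumerate}
\item The forests consisting only of chords are obtained from the set of all chords by deleting
one of $\alpha_\nu,\beta_\nu,\gamma_\nu$ for each $\nu$.
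Such a forest has $\rho=0$ if and only if $\beta_1$ is deleted.
\item In an exchange $T\xrightarrow{e,g}T'$, the edge $g$ lies on the trunk of $T'$.
\item If moreover $T'=T_*$, then $g$ is a left rail and $\rho(T)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph of all chords consists of $r$ paths $\alpha_\nu,\gamma_\nu,\beta_\nu$ from $0$ to $1$,
disjoint except for their ends, together with pendant edges at $0$ and $1$.
Since $i_1=-l$, this gives (1).
In (2), the set $T\setminus e$ is a cut forest, and $g$ has to join the component of $-l$
to one of the other two. In (3), the trunk of $T_*$ consists of the left rails.
Hence $g$ is a left rail, and the component of $-l$ in $T_*\setminus g$ contains only negative vertices.
The chord $e$ joins it to a vertex $\ge1$, which belongs to the component of $1$.
\end{proof}

\begin{defn}\label{defn:sequence}
An \emph{exchange sequence} is a sequence of exchanges
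\[C\colon\quad T_0\xrightarrow{e_1,g_1}T_1\xrightarrow{e_2,g_2}\cdots\xrightarrow{e_n,g_n}T_n=T_*\]
in which $T_0$ consists only of chords and $\rho(T_0)=0$.
Let $\sgn(T_0)=(-1)^a$, where $a$ is the number of rungs missing from $T_0$, and put
\[\sgn(C)\coloneqq\sgn(T_0)\prod_{i=1}^n\eps_{T_{i-1}}(e_i)\,\eps_{T_i}(g_i).\]
The index $\bm(C)=(m_1,\ldots,m_d)$ is defined by
\begin{equation}\label{eq:word}
\bigl(\rho(T_0),\ldots,\rho(T_{n-1})\bigr)
=\bigl(0,\{1\}^{m_1-1},\ldots,0,\{1\}^{m_d-1}\bigr).
\end{equation}
We denote by $\mathcal{R}(\bk,\bl)$ the set of exchange sequences in which every $g_i$ is a rail.
\end{defn}

The index $\bm(C)$ has weight $n$, and it is admissible by Lemma \ref{lem:forest}(3).
Rails are never removed, so each rail occurs exactly once among the $g_i$.
Thus $n-w$ is the number of $i$ for which $g_i$ is a spoke.
In particular, a member of $\mathcal{R}(\bk,\bl)$ replaces the $w$ chords of $T_0$,
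one at a time, by the $w$ rails.

\section{Special values at positive integers}

We attach a real coordinate $x_i$ to each vertex $i$, with $x_0=0$ and $x_1=1$ fixed,
and put $x_e\coloneqq x_j-x_i$ for an edge $e=\{i,j\}$ with $i<j$. On the domain
\[\Delta\coloneqq\{x_{-l}<\cdots<x_{-1}<0,\ 1<x_2<\cdots<x_{k+1}\}\subset\R^w\]
and on its closure, every chord satisfies $x_e\ge1$.

Let $\lambda_g$ be an indeterminate for each spoke $g$, and let $\lambda_g=1$ for each rail $g$.
For a set $A$ of edges, put
\[\varphi_A\coloneqq\prod_{g\colon\text{spoke}}x_g^{\lambda_g}
\prod_{e\in A\colon\text{chord}}\frac{1}{x_e},\]
where the first product runs over all spokes of the graph.
We regard $\varphi_A$ as a formal power series in the indeterminates.
Integrals, limits and estimates of such series are always understood coefficientwise.
With $E$ the set of all chords, we define
\[H(\lambda)\coloneqq\int_\Delta\varphi_E\,dx.\]
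The coefficients of $\varphi_E$ are non-negative, and their integrals will turn out to be finite.

\begin{prop}\label{prop:H}
We have $H(0)=\eta(\bk;\bl)$. Moreover, for the graph of $\bk=\bl=(\{1\}^r)$, the substitution
\begin{equation}\label{eq:lambda}
\lambda_{\alpha_\nu}=X_\nu-X_{\nu-1},\qquad\lambda_{\beta_\nu}=Y_\nu-Y_{\nu-1}\qquad(X_0=Y_0=0)
\end{equation}
turns $H(\lambda)$ into the generating function
\[F_r(\bX;\bY)\coloneqq\sum_{\bk',\bl'\in\Z_{>0}^r}\eta(\bk';\bl')
\prod_{\nu=1}^rX_\nu^{k'_\nu-1}Y_\nu^{l'_\nu-1}.\]
\end{prop}
\begin{proof}
In \eqref{eq:eta}, we change the variables by
\begin{equation}\label{eq:change}
x_{j_\nu}=e^{u_\nu+\cdots+u_r},\qquad x_{i_\nu}=1-e^{t_\nu+\cdots+t_r}.
\end{equation}
The $\nu$-th denominator becomes $x_{\gamma_\nu}$, and the measure becomes
$\prod_\nu dx_{i_\nu}dx_{j_\nu}/(x_{\alpha_\nu}x_{\beta_\nu})$.
With $j_{r+1}=1$, the factor $u_\nu^{k_\nu-1}/(k_\nu-1)!$ is the integral of $\prod_j dx_j/x_j$
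over the $k_\nu-1$ ordered variables $x_j$ between $x_{j_{\nu+1}}$ and $x_{j_\nu}$.
The same holds for $t_\nu$ with the forms $dx_i/(1-x_i)$. This proves the first assertion.
For the second, we sum over $\bk'$ and $\bl'$ before changing the variables.
This produces the factor $\prod_\nu e^{X_\nu u_\nu+Y_\nu t_\nu}$,
which equals $\prod_g x_g^{\lambda_g}$ under \eqref{eq:lambda}.
\end{proof}

\begin{thm}\label{thm:main}
For any indices $\bk$ and $\bl$ of the same depth $r\ge1$, we have
\[\eta(\bk;\bl)=\sum_{C\in\mathcal{R}(\bk,\bl)}\sgn(C)\,\zeta^\star\bigl(\bm(C)\bigr).\]
More generally, with $C$ running over all exchange sequences,
\begin{equation}\label{eq:general}
H(\lambda)=\sum_C\sgn(C)\,\lambda_{g_1}\cdots\lambda_{g_n}\,\zeta^\star\bigl(\bm(C)\bigr).
\end{equation}
\end{thm}

The sum in \eqref{eq:general} has finitely many terms of each degree.
To prove the theorem, we truncate the domain. For $z<0$ and $S\ge2$, let
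\[P\coloneqq\{z\le x_{-l}\le\cdots\le x_{-1}\le0,\ 1\le x_2\le\cdots\le x_{k+1}\le S\}.\]
For a set $A$ of edges, let $P_A$ be the face of $P$ on which $x_g=0$ for all rails $g\in A$.
These rails divide $V$ into blocks of consecutive vertices.
We call a block \emph{free} if it contains neither $0$ nor $1$.
The common values of the $x_i$ on the free blocks are coordinates on $P_A$,
and we use the Lebesgue measure in these coordinates (a point has measure $1$).
For a forest $T$ and a cut forest $G$, put
\[K_T(z,S)\coloneqq\int_{P_T}\varphi_T,\qquad
I_G(z,S)\coloneqq\int_{P_G\cap\{x_{-l}=z\}}\varphi_G.\]
In $I_G$, the block of $-l$ is free, and we integrate over the remaining coordinates.
All $O$-estimates below are uniform for $S\ge2$ and bounded $z<0$.

\begin{lem}\label{lem:recursion}
\begin{enumerate}
\item If a forest $T$ contains all left rails, then the coefficients of $K_T$ are polynomials in $\log S$,
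independent of $z$. They have no constant term unless $T=T_*$, and $K_{T_*}=1$.
\item For any other forest $T$, we have
\[K_T(z,S)=\int_z^0\frac{N_T(z',S)}{\rho(T)-z'}\,dz',\qquad
N_T\coloneqq\sum_e\eps_T(e)\,I_{T\setminus e},\]
where $e$ runs over the chords on the trunk of $T$.
If $\rho(T)=0$, then $N_T(z,S)\to0$ as $z\to0$ for each $S$.
\item For a cut forest $G$, we have
\[I_G(z,S)=\sum_g\lambda_g\,\eps_{G\cup g}(g)\,K_{G\cup g}(z,S)+O\bigl(\abs{z}S^{-1/2}\bigr),\]
where $g$ runs over the rails and spokes for which $G\cup g$ is a forest.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $P_T$ we have $x_i=0$ for all $i\le0$.
Since $T$ is a forest, none of its chords meets the block of $1$, and exactly one meets each free block.
If there are $q$ free blocks, then
\[K_T=\int_{1\le y_1\le\cdots\le y_q\le S}\prod_{i=1}^qy_i^{\mu_i-1}dy_i
=(\log S)^q\int_{0\le v_1\le\cdots\le v_q\le1}\prod_{i=1}^qS^{\mu_iv_i}dv_i,\]
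where each $\mu_i$ is a sum of indeterminates. Finally, $q=0$ means $T=T_*$.

(2) Adding up the increments of the coordinate along the trunk, we get
$\rho(T)-x_{-l}=\sum_e\eps_T(e)x_e$ on $P_T$, where the rails contribute nothing. Hence
\[\bigl(\rho(T)-x_{-l}\bigr)\varphi_T=\sum_e\eps_T(e)\varphi_{T\setminus e}.\]
Since $P_{T\setminus e}=P_T$, the integral of $\varphi_T$ over the slice $x_{-l}=z'$
is $N_T(z',S)/(\rho(T)-z')$. This integral stays bounded as $z'\to0$, and both assertions follow.

(3) Let $D$ be the constant vector field which translates the vertices in the component of $-l$
at unit speed and fixes all others. We have $Dx_e=0$ for $e\in G$, so $D$ is tangent to $P_G$.
For any edge $g$, we have $Dx_g\ne0$ if and only if exactly one end of $g$ moves,
that is, if and only if $G\cup g$ is a forest.
In this case the trunk of $G\cup g$ enters $g$ at the moving end, and so
\[Dx_g=-\eps_{G\cup g}(g).\]

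The polytope $P_G$ is a product of two simplices. Its facets are given by the inequalities $h\ge0$,
where $h$ is $x_{-l}-z$, or $x_g$ for a rail $g\notin G$, or $S-x_{k+1}$ if the block of $k+1$ is free.
Each $h$ has coefficients $0,\pm1$ in our coordinates, so the divergence theorem takes the form
\[\int_{P_G}D\varphi_G=-\sum_h(Dh)\int_{P_G\cap\{h=0\}}\varphi_G.\]
Only the factors $x_g^{\lambda_g}$ contribute to $D\varphi_G$. Therefore this identity reads
\[-\sum_{g\colon\text{spoke}}\lambda_g\eps_{G\cup g}(g)K_{G\cup g}
=-I_G+\sum_{g\colon\text{rail}}\eps_{G\cup g}(g)K_{G\cup g}+R,\]
where $R$ is either $0$ or the integral of $\varphi_G$ over the facet $x_{k+1}=S$.

It remains to estimate the latter integral.
Each free block of positive vertices meets a chord $e\in G$, and $x_e$ is at least the coordinate of that block.
Different blocks give different chords.
Thus, if $y_1\le\cdots\le y_q=S$ are the coordinates of these blocks,
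each coefficient of $\varphi_G$ is $O\bigl((\log S)^a/(y_1\cdots y_{q-1}S)\bigr)$ for some $a$.
The coordinates of the negative free blocks, of which there is at least one, lie in $[z,0]$.
Hence each coefficient of $R$ is $O\bigl(\abs{z}(\log S)^{a+q-1}/S\bigr)$, which proves (3).
\end{proof}

The integrals $K_T$ and $I_G$ may diverge as $S\to\infty$, so we pass to their finite parts.
Call a function $f(z,S)$ \emph{tame} if
\[f(z,S)=\sum_{a=0}^{b}f_a(z)(\log S)^a+O\bigl(\abs{z}S^{-1/2}\bigr)\]
with smooth functions $f_a$ on $(-\infty,0]$. The $f_a$ are unique, and we put $\Reg f\coloneqq f_0$.

\begin{lem}\label{lem:reg}
All coefficients of $K_T$ and $I_G$ are tame. We have
\begin{align}
\Reg I_G&=\sum_g\lambda_g\,\eps_{G\cup g}(g)\Reg K_{G\cup g},\label{eq:regI}\\
\Reg K_T(z)&=\sum\ \prod_{i=1}^n\lambda_{g_i}\eps_{T_{i-1}}(e_i)\eps_{T_i}(g_i)
\int_{z<z_0<\cdots<z_{n-1}<0}\prod_{i=0}^{n-1}\frac{dz_i}{\rho(T_i)-z_i},\label{eq:regK}
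\end{align}
where the last sum runs over all sequences of exchanges
$T=T_0\xrightarrow{e_1,g_1}\cdots\xrightarrow{e_n,g_n}T_n=T_*$ with $n\ge0$.
\end{lem}
\begin{proof}
Define the level of a coefficient of $K_T$ or $I_G$ to be its degree in the indeterminates
plus the number of chords in $T$ or $G$. We argue by induction on the level.
Lemma \ref{lem:recursion}(3) expresses a coefficient of $I_G$ by coefficients of
various $K_T$ of the same level. Hence the assertions on $I_G$ at a given level
follow from those on $K_T$.

If $T$ contains all left rails, its trunk has no chord and no exchange starts from $T$.
The assertions on $K_T$ then follow from Lemma \ref{lem:recursion}(1).
Otherwise we use Lemma \ref{lem:recursion}(2).
The relevant coefficient $f$ of $N_T$ involves only a lower level, so it is tame.
If $\rho(T)=0$, then $f(z,S)\to0$ as $z\to0$ for every $S$.
This forces $f_a(0)=0$ for all $a$, so that $f_a(z)/z$ is smooth.
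For either value of $\rho(T)$, it follows that dividing $f$ by $\rho(T)-z$ and integrating
gives a tame function, and that
\[\Reg K_T(z)=\int_z^0\frac{\Reg N_T(z')}{\rho(T)-z'}\,dz'.\]
Inserting \eqref{eq:regI} and the induction hypothesis, we obtain \eqref{eq:regK}.
Each iterated integral with $n\ge1$ converges separately,
because $\rho(T_{n-1})=1$ by Lemma \ref{lem:forest}(3).
\end{proof}

We also need an integral expression for $\zeta^\star$.
Let $\bm$ be an admissible index of weight $n$, and let $(\rho_0,\ldots,\rho_{n-1})$ be
the right hand side of \eqref{eq:word}. Then
\begin{equation}\label{eq:star}
\zeta^\star(\bm)=\int_{z_0<\cdots<z_{n-1}<0}\frac{1}{1-z_0}\prod_{i=0}^{n-1}\frac{dz_i}{\rho_i-z_i}.
\end{equation}
Indeed, in the variables $y_i=1/(1-z_i)$ the domain is $0<y_0<\cdots<y_{n-1}<1$.
The first form becomes $dy_0/(1-y_0)$, and the others become $dy_i/(y_i(1-y_i))$ if $\rho_i=0$
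and $dy_i/y_i$ if $\rho_i=1$. Termwise integration of the geometric series gives $\zeta^\star(\bm)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $x_{\alpha_\nu}+x_{\beta_\nu}-x_{\gamma_\nu}=1$, we have
\[\frac{1}{x_{\alpha_\nu}x_{\beta_\nu}x_{\gamma_\nu}}
=\frac{1}{x_{\beta_\nu}x_{\gamma_\nu}}+\frac{1}{x_{\alpha_\nu}x_{\gamma_\nu}}
-\frac{1}{x_{\alpha_\nu}x_{\beta_\nu}}.\]
We apply this for $\nu=2,\ldots,r$ and note that $x_{\beta_1}=1-x_{-l}$.
By Lemma \ref{lem:forest}(1), the result is
\[\varphi_E=\frac{1}{1-x_{-l}}\sum_{T_0}\sgn(T_0)\,\varphi_{T_0},\]
where $T_0$ runs over the forests of chords with $\rho(T_0)=0$.
Integrating over slices as in the proof of Lemma \ref{lem:recursion}(2), we get
\begin{equation}\label{eq:truncated}
\int_P\varphi_E=\sum_{T_0}\sgn(T_0)\int_z^0\frac{N_{T_0}(z_0,S)}{(1-z_0)(-z_0)}\,dz_0.
\end{equation}
As in the proof of Lemma \ref{lem:reg}, this is tame, and $\Reg$ may be taken under the integral sign.

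For fixed $z$, each coefficient of $\varphi_E$ is at most a constant multiple of
$(1+\log x_{k+1})^a/(x_2\cdots x_kx_{k+1}^2)$ for some $a$,
because both $\alpha_1$ and $\gamma_1$ end at $k+1$.
So \eqref{eq:truncated} has a finite limit as $S\to\infty$, and this limit must be its finite part.
By \eqref{eq:regI} and \eqref{eq:regK}, we conclude that
\begin{multline*}
\int_{\Delta\cap\{x_{-l}>z\}}\varphi_E\,dx\\
=\sum_C\sgn(C)\,\lambda_{g_1}\cdots\lambda_{g_n}
\int_{z<z_0<\cdots<z_{n-1}<0}\frac{1}{1-z_0}\prod_{i=0}^{n-1}\frac{dz_i}{\rho(T_i)-z_i}.
\end{multline*}
Now let $z\to-\infty$. Monotone convergence and \eqref{eq:star} give \eqref{eq:general}.
Its constant term is the formula for $\eta(\bk;\bl)$, by Proposition \ref{prop:H}.
\end{proof}

Next we take the graph of $\bk=\bl=(\{1\}^r)$, with the substitution \eqref{eq:lambda}.
Let $M_0$ and $M_1$ be the square matrices, indexed by its forests, with entries
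\[M_\rho(T,T')\coloneqq
\begin{cases}
\sum_{T\xrightarrow{e,g}T'}\lambda_g\,\eps_T(e)\,\eps_{T'}(g)&(\rho(T)=\rho),\\
0&(\rho(T)\ne\rho).
\end{cases}\]
Let $\mathbf{u}$ be the row vector with entry $\sgn(T_0)$ at each forest of chords $T_0$ with $\rho(T_0)=0$,
and $0$ elsewhere. Let $\mathbf{v}$ be the unit column vector at $T_*$.
Proposition \ref{prop:H} and \eqref{eq:general} now give the following.

\begin{cor}\label{cor:matrix}
For every $r\ge1$, we have
\[F_r(\bX;\bY)=\sum_{\bm\colon\text{\rm admissible}}
\bigl(\mathbf{u}\,M_0M_1^{m_1-1}\cdots M_0M_1^{m_d-1}\,\mathbf{v}\bigr)\,\zeta^\star(m_1,\ldots,m_d).\]
\end{cor}

\begin{ex}\label{ex:small}
\begin{enumerate}
\item Let $r=1$ in Corollary \ref{cor:matrix}. The chords are $\alpha=\{0,2\}$, $\beta=\{-1,1\}$
and $\gamma=\{-1,2\}$. Write $p$ for the rail $\{1,2\}$.
An exchange sequence starts at $\{\alpha,\gamma\}$ and moves freely among
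$\{\alpha,\gamma\}$ and $\{\beta,\gamma\}$.
It then passes once through $\{\gamma,p\}$ and any number of times through $\{\beta,p\}$, and ends at $T_*$.
Of these four forests, only the first has $\rho=0$.
Every sequence has sign $+1$, and an index $\bm$ arises in $m_d-1$ ways,
each with the monomial $X_1^{d-1}Y_1^{\abs{\bm}-d-1}$. Therefore
\[\eta(k;l)=\sum_{\abs{\bm}=k+l,\ d(\bm)=k,\ m_k\ge2}(m_k-1)\,\zeta^\star(\bm),\]
in agreement with \cite[Theorem 2.5]{KT}.
\item For $r=2$ and $w\le5$, collecting terms in Theorem \ref{thm:main} gives
\begin{align*}
\eta(1,1;1,1)&=\zeta^\star(2,2)-\zeta(4),\\
\eta(1,2;1,1)&=\zeta^\star(2,1,2)-\zeta^\star(1,2,2),\\
\eta(2,1;1,1)&=2\zeta^\star(1,2,2)-\zeta^\star(1,4)-\zeta^\star(3,2),\\
\eta(1,1;1,2)&=2\zeta^\star(1,1,3)-\zeta^\star(1,2,2)+\zeta^\star(1,4)+\zeta^\star(3,2)-3\zeta(5),\\
\eta(1,1;2,1)&=\zeta^\star(1,2,2)-2\zeta^\star(1,1,3)-\zeta^\star(1,4)\\
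&\qquad+2\zeta^\star(2,3)+\zeta^\star(3,2)-\zeta(5).
\end{align*}
The formula treats $\bk$ and $\bl$ differently, so the symmetry
$\eta(\bk;\bl)=\eta(\bl;\bk)$ yields linear relations among multiple zeta-star values.
\end{enumerate}
\end{ex}

\section{Relationship with multiple zeta values}

We first determine which depths can occur in Theorem \ref{thm:main}.

\begin{thm}\label{thm:depth}
Every $C\in\mathcal{R}(\bk,\bl)$ satisfies
\[k-r+1\le d\bigl(\bm(C)\bigr)\le k+r-1.\]
Consequently, $\eta(\bk;\bl)$ is a $\Z$-linear combination of multiple zeta values
of weight $k+l$ and depth at most $\min(k,l)+r-1$.
\end{thm}
\begin{proof}
The depth $d$ of $\bm(C)$ is the number of $i\in\{0,\ldots,w-1\}$ with $\rho(T_i)=0$.
Each chord of $T_0$ is removed at exactly one step, and it lies on the trunk at that moment.
A spoke on a trunk is always its last edge.

The forest $T_0$ contains $\alpha_1$ and the $k-r$ spokes $\{0,j\}$ other than the $\alpha_\nu$.
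Hence $d\ge k-r+1$. It also contains the $l-r$ spokes $\{i,1\}$ other than the $\beta_\nu$.
So at least $l-r$ of the forests $T_0,\ldots,T_{w-1}$ have a trunk which reaches $1$ through a spoke.
In addition, the rail $\{1,2\}$ equals $g_i$ for some $i$.
By Lemma \ref{lem:forest}, we have $i<w$ and the trunk of $T_i$ reaches $1$ through this rail.
Thus $w-d\ge l-r+1$, that is, $d\le k+r-1$.

The value $\zeta^\star(\bm)$ is a sum of multiple zeta values of weight $\abs{\bm}$ and depth at most $d(\bm)$.
The last assertion follows from this and $\eta(\bk;\bl)=\eta(\bl;\bk)$.
\end{proof}

We now allow arbitrary integer arguments. The \emph{weight} of a point
$(\bk;\bl)\in\Z^r\times\Z^r$ is defined to be the sum of its positive entries.
Let $\widetilde{\calY}_{\le w}$ be the $\Q$-span of the values $\eta(\bk;\bl)$ at all integer points
of weight at most $w$, for all $r\ge1$.
Let $\calZ_{\le w}$ be the $\Q$-span of $1$ and the multiple zeta values of weight at most $w$.

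\begin{thm}\label{thm:span}
We have $\widetilde{\calY}_{\le w}=\calZ_{\le w}$ for every $w\ge0$.
This space is already spanned by $\eta(0;0)=1$ and the values $\eta(\bk;0,\ldots,0,1)$,
where $\bk$ runs over the indices of weight less than $w$.
\end{thm}

The proof uses the following theorem of Brown \cite[Theorem 1.1 and \S8]{Br1}.
Let $f\in\Q(y_1,\ldots,y_n)$ have poles only along the hyperplanes $y_i=0$, $y_i=1$ and $y_i=y_j$,
and let $\Omega$ be a connected component of their complement in $\R^n$.
If $\int_\Omega f\,dy$ converges absolutely, then it belongs to $\calZ_{\le n}$.

\begin{proof}
The inclusion $\widetilde{\calY}_{\le w}\subset\calZ_{\le w}$ is an extension of
Panzer's argument in \cite[Theorem 4.1]{Ya}. Put
\[A_\nu=e^{u_\nu+\cdots+u_r},\quad B_\nu=e^{t_\nu+\cdots+t_r},\quad
Q_\nu=A_\nu+B_\nu-1,\quad\psi=\frac{1}{Q_1\cdots Q_r}.\]
Every partial derivative of $\psi$ is the product of $\psi$ and a polynomial over $\Z$ in the
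$A_\nu/Q_\nu$ and $B_\nu/Q_\nu$. On $[0,\infty)^{2r}$ these quotients lie in $(0,1]$,
and $\psi\le(A_1B_1)^{-1/2}$. So all derivatives of $\psi$ decay exponentially,
and \eqref{eq:eta} can be continued analytically by repeated integration by parts.
At $s'_\nu=-n\le0$, the operation $\Gamma(s'_\nu)^{-1}\int_0^\infty(\cdot)\,u_\nu^{s'_\nu-1}du_\nu$
becomes the evaluation of $(-\partial/\partial u_\nu)^n$ at $u_\nu=0$, and likewise for $s_\nu$ and $t_\nu$.

Let $(\bk;\bl)$ be an integer point of weight $w$. In the integrations which remain,
we make the change of variables of Proposition \ref{prop:H},
defining $k$, $l$, $i_\nu$ and $j_\nu$ by sums of the positive entries only.
Then $A_\nu=x_{j_\nu}$, $B_\nu=1-x_{i_\nu}$ and $Q_\nu=x_{j_\nu}-x_{i_\nu}$.
Thus $\eta(\bk;\bl)$ is an absolutely convergent integral over $\Delta\subset\R^w$ of the kind in
Brown's theorem (a rational number if $w=0$), and it lies in $\calZ_{\le w}$.

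We prove by induction on $w$ that the listed values span $\calZ_{\le w}$.
This is clear for $w\le1$, where $\calZ_{\le w}=\Q$.
Let $\bm$ be an admissible index of weight $w\ge2$, and let $(0,\rho_1,\ldots,\rho_{w-1})$ be
the right hand side of \eqref{eq:word}. There is a unique index $\bk=(k_1,\ldots,k_r)$ of weight $w-1$ with
\[(\rho_1,\ldots,\rho_{w-1})=\bigl(\{0\}^{k_r-1},1,\ldots,\{0\}^{k_1-1},1\bigr).\]
The multiple polylogarithm
$\Li_{\bk}(z)=\sum_{0<n_1<\cdots<n_r}z^{n_r}n_1^{-k_1}\cdots n_r^{-k_r}$,
continued to $z<0$, has the two standard integral expressions
\begin{align*}
\Li_{\bk}(z)&=z^r\idotsint_0^\infty\prod_{\nu=1}^r\frac{u_\nu^{k_\nu-1}du_\nu}{(k_\nu-1)!\,(A_\nu-z)}\\
&=(-1)^r\int_{z<z_1<\cdots<z_{w-1}<0}\prod_{i=1}^{w-1}\frac{dz_i}{\rho_i-z_i}.
\end{align*}
By the first one, with $t_1=\cdots=t_{r-1}=0$ and $z=1-e^{t_r}$, we have
\begin{align*}
\eta(\bk;0,\ldots,0,1)&=\int_{-\infty}^0\frac{\Li_{\bk}(z)}{z^r}\frac{dz}{1-z}\\
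&=\int_{-\infty}^0\frac{\Li_{\bk}(z)}{z(1-z)}\,dz+\sum_{j=2}^r\int_{-\infty}^0\frac{\Li_{\bk}(z)}{z^j}\,dz.
\end{align*}
All these integrals converge, since $\Li_{\bk}(z)$ is $O(\abs{z}^r)$ at $0$ and
grows like a power of $\log\abs{z}$ at $-\infty$.
By the second expression and \eqref{eq:star}, the first term of the last line is
$(-1)^{r-1}\zeta^\star(\bm)$; this evaluation is a case of \cite[Theorem 2.5]{KT}.
In each other term, we insert the second expression and integrate $z^{-j}$ over $z<z_1$.
The integrand has constant sign, so what remains is an absolutely convergent
integral of dimension $w-1$ to which Brown's theorem applies. Hence
\[\eta(\bk;0,\ldots,0,1)\equiv(-1)^{r-1}\zeta^\star(\bm)\pmod{\calZ_{\le w-1}}.\]
The multiple zeta-star values of weight $w$ span the same space as the multiple zeta values of weight $w$,
so the induction is complete.
\end{proof}

\begin{rem}\label{rem:open}
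It is natural to expect that the zeros in Theorem \ref{thm:span} are unnecessary, that is,
that the values of $\eta$ at positive integer points of weight $w$ span all multiple zeta values of weight $w$.
We have not been able to prove this.
There are $\sum_{r\ge1}\binom{w-1}{2r-1}=2^{w-2}$ such points,
which is also the number of admissible indices of weight $w$.
The coefficients in Theorem \ref{thm:main} therefore form a square integer matrix,
and it would be enough to show that this matrix is nonsingular.
For $w=2,3,4,5$, Example \ref{ex:small} shows that its determinant has absolute value $1,2,6,64$.
\end{rem}

\appendix
\section{Values of $\eta(1,\ldots,1;1,\ldots,1,l)$ and sharpness of the depth bound}

For one family of indices there is a short formula in terms of the Arakawa-Kaneko function $\xi$ of \cite{AK}.
We need only its values
\begin{align}
\xi(\{1\}^{m-1},p;q)
&=\int_0^1\Li_{\{1\}^{m-1},p}(y)\,\frac{(-\log(1-y))^{q-1}}{(q-1)!}\,\frac{dy}{y}\label{eq:xi int}\\
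&=\sum_{\substack{0<n_1<\cdots<n_m\\0<b_1\le\cdots\le b_{q-1}\le n_m}}
\frac{1}{n_1\cdots n_m\cdot n_m^{p}\cdot b_1\cdots b_{q-1}}\label{eq:xi ser}
\end{align}
for positive integers $m,p,q$ (see \cite[Lemma A.2]{Ya}).

\begin{prop}\label{prop:ballot}
For $r,m\ge1$, we have
\begin{multline}\label{eq:ballot}
\eta\bigl(\{1\}^r;\{1\}^{r-1},m+1\bigr)\\
=\sum_{j=1}^r\frac{j}{2r-j}\binom{2r-j}{r}\sum_{0\le i\le j/2}\frac{(-\pi^2)^i}{(2i+1)!}\,
\xi\bigl(\{1\}^{m-1},2r-j;\,j-2i+1\bigr).
\end{multline}
\end{prop}
\begin{proof}
By the series expression \cite[Corollary 3.2]{Ya}, the left hand side equals
\[\sum_{0<n_1<\cdots<n_m}\frac{c_r(n_m)}{n_1\cdots n_m},\qquad
c_r(n)\coloneqq\sum_{0<a_1<\cdots<a_r}\prod_{i=1}^r\frac{1}{a_i(a_i+n)}.\]
Let $y$ be the power series in $x$ without constant term such that $y(n-y)=x$. Then
\begin{align*}
\sum_{r\ge0}c_r(n)x^r&=\prod_{a\ge1}\frac{(a+y)(a+n-y)}{a(a+n)}
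=\frac{\Gamma(1+n)}{\Gamma(1+y)\Gamma(1+n-y)}\\
&=\frac{\sin\pi y}{\pi y}\prod_{b=1}^n\Bigl(1-\frac{y}{b}\Bigr)^{-1}.
\end{align*}
By Lagrange inversion, the coefficient of $x^r$ in $y^j$ is
$\frac{j}{2r-j}\binom{2r-j}{r}n^{j-2r}$ for $1\le j\le r$.
We expand the last product in powers of $y$ and compare with \eqref{eq:xi ser}.
\end{proof}

By the \emph{period conjecture} we mean that the period map from the algebra of
motivic multiple zeta values \cite{Br2} to $\R$ is injective.
It is assumed only in the next statement.

\begin{thm}\label{thm:sharp}
Assume the period conjecture. Then, for every $r\ge1$, the value $\eta(\{1\}^r;\{1\}^{r-1},4r-2)$
is not a $\Q$-linear combination of multiple zeta values of depth less than $2r-1$.
Thus it attains the bound \eqref{eq:depth}.
\end{thm}
\begin{proof}
For $a_i\in\{0,1\}$, let $I(a_0;a_1,\ldots,a_n;a_{n+1})$ be the shuffle-regularized iterated integral
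of the forms $dt/(t-a_1),\ldots,dt/(t-a_n)$ from $a_0$ to $a_{n+1}$.
A multiple zeta value of depth $d$ is, up to sign, such an integral whose word $(a_1,\ldots,a_n)$ has $d$ ones.
Under our assumption, the algebra of multiple zeta values is graded by the weight,
and the operator $D_3$ of \cite[\S3]{Br2} defines on it a derivation $\partial$ of degree $-3$, given by
\begin{multline*}
\partial I(a_0;a_1,\ldots,a_n;a_{n+1})\\
=\sum_{p=0}^{n-3}\frac{I(a_p;a_{p+1},a_{p+2},a_{p+3};a_{p+4})}{\zeta(3)}\,
I(a_0;a_1,\ldots,a_p,a_{p+4},\ldots,a_n;a_{n+1}).
\end{multline*}
A term vanishes if $a_{p+1}=a_{p+2}=a_{p+3}$, so $\partial$ removes at least one $0$ and at least one $1$ from a word.
Hence, in weight $3d$, the operator $\partial^d$ kills every word with fewer than $d$ zeros or fewer than $d$ ones.
It also kills the multiples of $\pi^2$, since $\partial\pi^2=0$ and $\partial^d$ vanishes in weight $3d-2$.

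Take $d=2r-1$ and $m=2d-1$. The value in question is then the left hand side of \eqref{eq:ballot},
and it has weight $3d$. It suffices to show that $\partial^d$ does not kill it.
By \eqref{eq:xi int} and the shuffle product, $\xi(\{1\}^{m-1},p;q)$ is a combination of words with exactly $p$ zeros.
So $\partial^d$ kills all terms of \eqref{eq:ballot} except possibly the one with $j=1$ and $i=0$,
which is a nonzero multiple of $\xi(\{1\}^{m-1},d;2)$.
Expanding $I(0;\{1\}^m,\{0\}^d;1)\,I(0;1;1)=0$ by the shuffle product, we find
\[\xi(\{1\}^{m-1},d;2)=\pm W_d,\qquad W_d\coloneqq I\bigl(0;\{1\}^{2d-1},\{0\}^d,1;1\bigr).\]

We claim that $\partial^dW_d=\pm2$ for every positive integer $d$.
For $d=1$, we have $W_1=-2I(0;1,1,0;1)=-2\zeta(3)$.
For $d\ge2$, a term of $\partial W_d$ can survive $\partial^{d-1}$ only if exactly one $0$ has been removed.
The only three consecutive letters of the word with exactly one $0$ are $1,1,0$.
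Their removal leaves $W_{d-1}$, with the coefficient $I(1;1,1,0;0)/\zeta(3)=-1$.
The claim follows by induction.
\end{proof}

\end{document}
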